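\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathsf E}
\newcommand{\N}{\tilde N_\ast}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Parabolic BVPs with time-dependent coefficients]{Solvability and non-solvability of boundary value problems for divergence form parabolic equations with time-dependent coefficients}
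\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet, Neumann and Regularity problems for $\partial_t-\dv A(x,t)\nabla$ in $\R^{n+2}_+$, $n\ge1$, with $A$ complex, elliptic and independent of the transverse variable. If $A$ does not depend on $t$, we prove that each of the three $L^2$ problems is solvable if and only if the corresponding elliptic problem is. We then prove global $L^2$ solvability, by layer potentials, for Hermitian coefficients which have one-sided limits in $L^\infty_x$ at every time and at $t=\pm\infty$, and for small perturbations of these. Here $L^\infty$ cannot be replaced by any $L^q$, $q<\infty$: for every $n\geq 1$ we construct a real symmetric matrix, continuous in time with values in all these spaces, whose Neumann problem is not solvable in $L^p$ for any $1\le p<\infty$. For $n=1$ the cause is the time dependence alone, since for real time-independent coefficients we solve the Neumann problem for $p$ close to $1$.
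\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Let $n\ge1$ and $\R^{n+2}_+=\{(x,t,\lambda)\in\R^n\times\R\times\R:\lambda>0\}$. This paper concerns the Dirichlet, Neumann and Regularity problems with $L^2$ data, called $(D2)$, $(N2)$ and $(R2)$, for the equation
\begin{equation}
\cH u=(\partial_t+\cL)u=0,\qquad \cL=-\dv A\nabla,\qquad \nabla=(\nabla_{||},\partial_\lambda),
\end{equation}
in $\R^{n+2}_+$. Throughout, $A$ is a measurable complex $(n+1)\times(n+1)$ matrix which does not depend on $\lambda$ and is uniformly elliptic:
\begin{equation}\label{ell}
A=A(x,t),\qquad \Lambda^{-1}|\xi|^2\le\re A\xi\cdot\bar\xi,\qquad |A\xi|\le\Lambda|\xi|\quad(\xi\in\mathbb C^{n+1}).
\end{equation}

For time-independent $A$ with De Giorgi--Moser--Nash estimates, Nystr\"om \cite{N1} proved that solvability by layer potentials is stable under small $L^\infty$ perturbations. He deduced that the three problems are solvable near constant matrices and near real symmetric ones. Auscher, Egert and Nystr\"om \cite{AEN} removed the De Giorgi--Moser--Nash hypothesis and allowed the small perturbation to depend on time. Two questions are left by these works. Which time-independent matrices give solvable problems? How much time dependence can a symmetric matrix carry? We answer the first question by reducing it to the elliptic one. For the second we give a positive theorem with no smallness condition on the variation in time, and a counterexample for the Neumann problem.

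\subsection{Statement of main results}
Let $\D$ be the Fourier multiplier $(|\xi|^2+|\tau|)^{1/2}$ on $\R^n\times\R$. For an energy solution $u$ (see Section \ref{prel}) let $f$ be its trace and $g$ its conormal derivative. We say that a problem is \emph{solvable with constant $C$} if all energy solutions satisfy the corresponding inequality
\begin{equation}\label{bvp}
(D2)\ \|\D^{-1}g\|_2\le C\|f\|_2,\qquad (N2)\ \|\D f\|_2\le C\|g\|_2,\qquad (R2)\ \|g\|_2\le C\|\D f\|_2,
\end{equation}
whenever the right-hand side is finite. By \cite{AEN} this gives existence and uniqueness for all data, with non-tangential maximal or square function estimates; see Subsection \ref{first}. For an elliptic operator $\cL$ in $\R^{n+1}_+$ we use the same definition with $(-\Delta_x)^{1/2}$ in place of $\D$.

\begin{theorem}\label{th1}
Assume \eqref{ell} and that $A$ is independent of $t$. Let $(P)$ be one of $(D2)$, $(N2)$, $(R2)$. Then $(P)$ is solvable for $\partial_t+\cL$ if and only if it is solvable for $\cL$. Each of the two constants is bounded in terms of the other, $n$ and $\Lambda$.
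\end{theorem}

\begin{theorem}\label{th2}
Let $(P)$ be one of $(D2)$, $(N2)$, $(R2)$, and let $C_0\geq1$. There is $\eps_0=\eps_0(n,\Lambda,C_0)>0$ with the following property. Let $A$ satisfy \eqref{ell} and let $\R$ be partitioned into intervals $I_1,\dots,I_N$. Suppose that, for each $j$, there is a matrix $A^j=A^j(x)$ satisfying \eqref{ell} such that $(P)$ is solvable for $-\dv A^j\nabla$ with constant $C_0$, and
\[
|A(x,t)-A^j(x)|\le\eps_0\quad\text{a.e. on }\R^n\times I_j.
\]
Then $(P)$ is solvable for $\cH$, with a constant depending only on $n$, $\Lambda$, $C_0$ and $N$.
\end{theorem}

The matrices $A^j$ need not be close to each other, and $\eps_0$ does not depend on $N$.

\begin{corollary}\label{cor}
Let $A^0$ and $A$ satisfy \eqref{ell}. Assume that for each $t$ the matrix $A^0(\cdot,t)$ is Hermitian or constant, and that $t\mapsto A^0(\cdot,t)$ has one-sided limits in the norm of $L^\infty(\R^n)$ at every $t\in\R$ and at $\pm\infty$. There is $\eps_1=\eps_1(n,\Lambda)>0$ such that, if $\|A-A^0\|_\infty\le\eps_1$, then $(D2)$, $(N2)$ and $(R2)$ are solvable for $\cH$ and $\cH^\ast$. The boundary layer potentials are invertible, and the solutions are given by layer potentials.
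\end{corollary}

The corollary applies, for example, when $t\mapsto A^0(\cdot,t)$ has bounded variation in $L^\infty$. One would most like to have no condition in time for real symmetric matrices, at least for data in some $L^p$. For the Dirichlet and Regularity problems a suitable $p$ always exists \cite{AEN2,DPU}, although $p=2$ may fail \cite{N3}. We show that for the Neumann problem no $p$ need exist. Below, $\N$ is the non-tangential maximal function of $L^2$ Whitney averages and $e=e_{n+1}$.

\begin{theorem}\label{th3}
For every $n\ge1$ there are a real symmetric matrix $A$ satisfying \eqref{ell} and a function $g\in C_0^\infty(\R^{n+1})$ of mean zero with the following properties.
\begin{enumerate}
\item[$(i)$] $A=I$ outside a compact set, and $A$ is $C^\infty$ outside a compact set of measure zero. The map $t\mapsto A(\cdot,t)-I$ is continuous into $L^q(\R^n)$ for every $q<\infty$.
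\item[$(ii)$] If $f$ is the trace of the energy solution with conormal derivative $g$, then $\partial_{x_1}f$ is not a locally finite measure.
\item[$(iii)$] For no $p\in[1,\infty)$ is there a weak solution $v$ of $\cH v=0$ in $\R^{n+2}_+$ such that $\N(\nabla v)\in L^p$ and $-e\cdot A\nabla v(\cdot,\cdot,\lambda)\to g$ in the sense of distributions as $\lambda\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th4}
Let $n=1$ and let $A$ satisfy \eqref{ell} and be real and independent of $t$, but not necessarily symmetric. There is $p_0>1$ such that, for $1<p<p_0$, all energy solutions satisfy $\|\N(\nabla u)\|_p\le C\|g\|_p$.
\end{theorem}

\begin{remark}
A symmetric matrix which equals $I$ outside a compact set and is continuous in time with values in $L^\infty$ falls under Corollary \ref{cor}. By Theorem \ref{th3}, the norm of $L^\infty$ cannot be weakened to that of any $L^q$. The smooth time-periodic example in \cite{N3} shows that the limits at $\pm\infty$ cannot be dropped either. We do not know whether the hypothesis of Theorem \ref{th2} can be replaced by smallness of the mean oscillation in time.
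\end{remark}

\subsection{Relation to the literature}
The elliptic $L^2$ problems are solvable for Hermitian, constant and block matrices \cite{JK,KP,AAM}. The parabolic counterparts were established case by case in \cite{N1,AEN}. Theorem \ref{th1} transfers every such elliptic result. For the Dirichlet problem with real coefficients, a transfer of this kind was obtained through parabolic measure by Litsg\aa rd and Nystr\"om \cite{LN}.

For symmetric coefficients with large variation in time, \cite{AEN} gives a Dirichlet estimate with a weight at large heights, assuming half a time derivative in BMO. Nystr\"om \cite{N2} proves the Dirichlet estimate at small scales under uniform continuity in time, by freezing $t$, and at all scales if $A$ is in addition periodic in space. These two results do not address the Neumann problem. That problem is solved in \cite{DLP} under a small Carleson condition, which is a hypothesis of a different type.

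Two recent counterexamples are the closest predecessors of Theorem \ref{th3}. Mourgoglou \cite{Mo} shows, using skew-symmetric perturbations of the identity, that for $n\ge2$ the elliptic Neumann problem can fail in every $L^p$ with one smooth datum. Our part $(iii)$ is modelled on his statement. Nystr\"om \cite{N3} shows that symmetric travelling media can homogenize to non-symmetric matrices, and uses this to disprove the global $L^2$ Dirichlet estimate. Lemma \ref{symm} is a variable-coefficient version of his cell construction. For $n=1$ there is no elliptic counterexample to which one could homogenize, by the theorem of Kenig and Rule \cite{KR}. The new ingredient is the parabolic mechanism in Lemma \ref{box}, which works for all $n\ge1$.

\subsection{Proofs and organization of the paper}
Section \ref{prel} collects known facts. Theorem \ref{th1} is proved in Section \ref{s3}. After a Fourier transform in time, $\partial_tu$ becomes a source term which the energy inequality controls in $L^1_\lambda L^2_x$. Theorem \ref{th2} and Corollary \ref{cor} are proved in Section \ref{s4}. By causality, switching from one matrix to another at a fixed time is described by a triangular system, which is a small perturbation of a decoupled one.

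Sections \ref{s5} and \ref{s6} contain the proof of Theorem \ref{th3}. We repeat a short cycle in time. First a large skew part creates a boundary layer. Then a normal diffusivity which oscillates in $x_1$ converts this layer into a large tangential derivative. This derivative is still present when the matrix has returned to $I$, so the construction can be iterated there. Theorem \ref{th4} is proved in Section \ref{s7}.

\section{Preliminaries}\label{prel}

\subsection{Energy solutions}
We write $\iint$ for integration over the half-space and $\int$ for integration over its boundary. Factor $\partial_t=D^t_{1/2}H_tD^t_{1/2}$, where $D^t_{1/2}$ has symbol $|\tau|^{1/2}$ and $H_t$ is the Hilbert transform. Let $\E$ be the completion of $C_0^\infty(\overline{\R^{n+2}_+})$ in the norm $\|\Phi\|_\E=(\|\nabla\Phi\|_2^2+\|D^t_{1/2}\Phi\|_2^2)^{1/2}$, and let $\E_0$ be the subspace of functions with zero trace. Sobolev's inequality on the slices $\lambda=\text{const}$ gives, for every bounded box $Q\subset\R^{n+1}$,
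\begin{equation}\label{sob}
\|\Phi\|_{L^2(Q\times\R_+)}+\sup_{\lambda\ge0}\|\Phi(\cdot,\cdot,\lambda)\|_{L^2(Q)}\le C_Q\|\Phi\|_\E .
\end{equation}
Weak convergence in $\E$ implies strong convergence in $L^2_{\rm loc}$, both of the functions and of their traces. Put
\[
B_A(u,\Phi)=\iint A\nabla u\cdot\overline{\nabla\Phi}+H_tD^t_{1/2}u\,\overline{D^t_{1/2}\Phi}.
\]
An \emph{energy solution} is a function $u\in\E$ with $B_A(u,\cdot)=0$ on $\E_0$. Its conormal derivative $g$ is defined by $B_A(u,\Phi)=\langle g,\Phi|_{\lambda=0}\rangle$. We have $\re B_A(u,u)=\re\iint A\nabla u\cdot\overline{\nabla u}$, and $B_A(u,(I+\delta H_t)u)$ is coercive for small $\delta>0$, see \cite{Ka,N1,AEN}. Hence
\begin{equation}\label{coer}
\|u\|_\E\le C(\Lambda)\|B_A(u,\cdot)\|_{\E^\ast},
\end{equation}
and there is exactly one energy solution with prescribed $f$, $\D^{1/2}f\in L^2$, or with prescribed $g$, $\D^{-1/2}g\in L^2$.

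The map $f\mapsto g$ for $\cH^\ast$ is the adjoint of that for $\cH$. So $(D2)$ for $\cH$ is equivalent to $(R2)$ for $\cH^\ast$, and the same holds for $\cL$. Time reversal turns $\cH^\ast$ into the operator with matrix $A^\ast(x,-t)$. It therefore suffices to prove Theorems \ref{th1} and \ref{th2} for $(N2)$ and $(R2)$.

\subsection{The first order theory}\label{first}
For $s\in\{0,-1/2\}$ let $X^s$ be the space of vectors $F=(F_\perp,\nabla_{||}\phi,H_tD^t_{1/2}\phi)$ on $\R^{n+1}$ with $\D^sF\in L^2$. We use the following results of \cite[Section 2]{AEN}, which are valid also for systems.
\begin{enumerate}
\item[$(a)$] There is a projection $\Pi_A$, defined consistently on $X^0$ and $X^{-1/2}$. On both spaces it is bounded, and Lipschitz as a function of $A\in L^\infty$, with constants depending on $n$ and $\Lambda$.
\item[$(b)$] $\Pi_AX^{-1/2}$ is the set of boundary vectors $(-g,\nabla_{||}f,H_tD^t_{1/2}f)$ of energy solutions.
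\item[$(c)$] $\Pi_AX^0$ is the set of boundary vectors of the reinforced weak solutions with $\N(\nabla u)+\N(H_tD^t_{1/2}u)\in L^2$. The $L^2$ norm of this sum is comparable to that of the boundary vector.
\end{enumerate}
Let $\pi$ be the coordinate projection onto the datum, that is, onto the first component for $(N2)$ and onto the others for $(R2)$. Let $\Sigma_A:\pi X^{-1/2}\to\Pi_AX^{-1/2}$ be the energy solution map. Solvability means that $\Sigma_A$ is bounded in the norm of $X^0$. As $\Pi_A(X^0\cap X^{-1/2})$ is dense in $\Pi_AX^0$, it then extends to the inverse of $\pi:\Pi_AX^0\to\pi X^0$. This gives existence, and uniqueness modulo constants, in the class described in $(c)$. By \cite[Theorem 2.21]{AEN}, $(D2)$ likewise gives existence and uniqueness in the class $\iint\lambda|\nabla u|^2<\infty$. The next lemma is also from \cite{AEN}; we recall the argument.

\begin{lemma}\label{stab}
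Suppose that $(N2)$ or $(R2)$ is solvable with constant $C$ for an equation or a system with matrix $A$. Then it is solvable for every $A'(x,t)$ with $\|A'-A\|_\infty\le\eps$. Both $\eps>0$ and the new constant depend only on $C$, $\Lambda$ and the dimensions.
\end{lemma}
\begin{proof}
By $(a)$, the operator $T=\pi\Pi_{A'}\Sigma_A=I+\pi(\Pi_{A'}-\Pi_A)\Sigma_A$ is inverted by the same Neumann series on $\pi X^0$ and on $\pi X^{-1/2}$. By $(b)$ and the uniqueness of energy solutions, $\Sigma_{A'}=\Pi_{A'}\Sigma_AT^{-1}$.
\end{proof}

\subsection{The inhomogeneous elliptic equation}
Let $A=A(x)$. If $\cL U=h$ in $\R^{n+1}$, then $F=(e\cdot A\nabla U,\nabla_{||}U)$ solves $\partial_\lambda F+DBF=-(h,0)$, where $DB$ is the perturbed Dirac operator of \cite{AAM}. By \cite{AKM}, $DB$ has a bounded holomorphic functional calculus. So the operators $E(\lambda)=\pm e^{-\lambda DB}\chi^\pm(DB)$, $\pm\lambda>0$, where $\chi^\pm$ are the indicators of the right and left half-planes, are uniformly bounded on $L^2$. If $\nabla U\in L^2(\R^{n+1})$ and $h\in L^1_\lambda L^2_x$, Duhamel's formula gives
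\begin{equation}\label{duh}
F(\lambda)=-\int_\R E(\lambda-\sigma)(h(\sigma),0)\,d\sigma .
\end{equation}
This is the bound for the gradient of the single layer potential in \cite{R}.

\begin{lemma}\label{inh}
Let $\nabla w\in L^2(\R^{n+1}_+)$ and $\cL w=h$, with trace $f$ and conormal derivative $g$. Assume $\lambda h\in L^2$ and $h\in L^1_\lambda L^2_x$, and let $\tilde h$ be the extension of $h$ which is odd in $\lambda$. Then there is an energy solution of $\cL w'=0$ with trace $f-f_1$ and conormal derivative $g-g_1$, where
\[
(-g_1,\nabla_{||}f_1)=-\int_\R E(-\sigma)(\tilde h(\sigma),0)\,d\sigma .
\]
In particular $\|g_1\|_2+\|\nabla_{||}f_1\|_2\lesssim\int_0^\infty\|h(\lambda)\|_2\,d\lambda$.
\end{lemma}
\begin{proof}
By Hardy's inequality, $|\langle\tilde h,\phi\rangle|\lesssim\|\lambda h\|_2\|\partial_\lambda\phi\|_2$. So there is $U$ with $\nabla U\in L^2(\R^{n+1})$ and $\cL U=\tilde h$. The right-hand side of \eqref{duh} is continuous in $\lambda$ with values in $L^2$. Take $w'=w-U$.
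\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

Let $\tau\ne0$ and $\varrho=|\tau|^{1/2}$. Consider $u\in W^{1,2}(\R^{n+1}_+)$, with trace $f$, such that
\begin{equation}\label{res}
\mathfrak a(u,\phi):=\iint A\nabla u\cdot\overline{\nabla\phi}+i\tau u\bar\phi=\langle g,\phi|_{\lambda=0}\rangle\qquad(\phi\in W^{1,2}).
\end{equation}
The Fourier transform in $t$ of an energy solution is of this form for a.e.\ $\tau$. Put $\mathcal E(u)=\|\nabla u\|_2^2+\varrho^2\|u\|_2^2$. Taking real and imaginary parts, we see that $|\mathfrak a(v,v)|\approx\mathcal E(v)$ for all $v\in W^{1,2}$. In particular $\mathcal E(u)\approx|\langle g,f\rangle|$.

Let $m=\exp(c\varrho\min(\lambda,R))$. Then $\langle g,f\rangle=\mathfrak a(u,m^2u)=\mathfrak a(mu,mu)+O(c)\mathcal E(mu)$. Fixing $c=c(\Lambda)$ small and letting $R\to\infty$, we get $\varrho^2\|e^{c\varrho\lambda}u\|_2^2\lesssim\mathcal E(u)$. By the Cauchy--Schwarz inequality, $h=-i\tau u$ satisfies
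\[
\int_0^\infty\|h(\lambda)\|_2\,d\lambda\lesssim\varrho^2\cdot\varrho^{-1/2}\cdot\varrho^{-1}\mathcal E(u)^{1/2}=(\varrho\,\mathcal E(u))^{1/2}.
\]
Thus Lemma \ref{inh} applies to $\cL u=h$, and
\begin{equation}\label{err}
\|g_1\|_2+\|\nabla_{||}f_1\|_2\lesssim(\varrho\,\mathcal E(u))^{1/2}.
\end{equation}

Assume that $(R2)$ is solvable for $\cL$ with constant $C_0$. Let $\tilde u=\exp(-\lambda(\varrho^2-\Delta_x)^{1/2})f$. Since $\mathfrak a(u,u)=\mathfrak a(u,\tilde u)$, we have $\mathcal E(u)\lesssim\mathcal E(\tilde u)\approx\|(\varrho^2-\Delta_x)^{1/4}f\|_2^2$. Hence $(\varrho\,\mathcal E(u))^{1/2}\lesssim\|\nabla_{||}f\|_2+\varrho\|f\|_2$, and by \eqref{err}
\[
\|g\|_2\le C_0\|\nabla_{||}(f-f_1)\|_2+\|g_1\|_2\lesssim(1+C_0)(\|\nabla_{||}f\|_2+\varrho\|f\|_2).
\]
Assume instead that $(N2)$ is solvable for $\cL$. We have
\[
\varrho\|f\|_2^2\le2\varrho\|u\|_2\|\partial_\lambda u\|_2\le\mathcal E(u)\lesssim\|g\|_2\|f\|_2 .
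\]
So $\varrho\|f\|_2\lesssim\|g\|_2$ and $\varrho\,\mathcal E(u)\lesssim\|g\|_2^2$, and by \eqref{err}
\[
\|\nabla_{||}f\|_2\le C_0\|g-g_1\|_2+\|\nabla_{||}f_1\|_2\lesssim(1+C_0)\|g\|_2 .
\]
In both cases Plancherel's theorem in $t$ gives the parabolic estimate.

Conversely, assume that $(N2)$ is solvable for $\cH$ with constant $C$. Fix $g\in L^2(\R^n)\cap\dot H^{-1/2}(\R^n)$ and let $u_\tau$ solve \eqref{res}, with trace $f_\tau$. Apply the hypothesis to data $g(x)\psi(t)$ with $\hat\psi$ supported in $[2^{-j-1},2^{-j}]$. This yields $\tau_j\to0$ with $\|\nabla_{||}f_{\tau_j}\|_2\le C\|g\|_2$. Also $\mathcal E(u_\tau)\lesssim\|g\|_{\dot H^{-1/2}}^2$, so $\tau u_\tau\to0$ in $L^2$. Hence $\nabla u_{\tau_j}$ converges weakly to the gradient of the elliptic energy solution with datum $g$, and the estimate passes to the limit.

For $(R2)$ fix $f\in W^{1,2}(\R^n)$. In the same way we find $\tau_j\to0$ with $\|g_{\tau_j}\|_2\le C(\|\nabla_{||}f\|_2+|\tau_j|^{1/2}\|f\|_2)$ and with $\mathcal E(u_{\tau_j})$ bounded, and we pass to the limit. Since $W^{1,2}$ is dense in $\dot H^{1/2}\cap\dot H^1$, the proof is complete. \qed

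\section{Proof of Theorem \ref{th2} and Corollary \ref{cor}}\label{s4}

\begin{lemma}\label{glue}
Let $(P)$ be $(N2)$ or $(R2)$, and suppose that it is solvable for two matrices $A^-$, $A^+$ satisfying \eqref{ell}. Let $A=A^-$ for $t<t_0$ and $A=A^+$ for $t>t_0$. Then $(P)$ is solvable for $A$, with a constant depending only on $n$, $\Lambda$ and the two given constants.
\end{lemma}
\begin{proof}
Let $u$ and $u^-$ be the energy solutions for $A$ and $A^-$ with the same datum $d$. We first check that $\nabla u=\nabla u^-$ for $t<t_0$. Put $w=u-u^-$ and $F=A\nabla u-A^-\nabla u^-$. Then $\partial_tw=\dv F$ when tested against $\E$ in the case of $(N2)$. In the case of $(R2)$ the same holds against $\E_0$, and $w\in\E_0$. Let $w_R$ and $F_R$ be obtained by restricting the time frequencies to $1/R<|\tau|<R$. As $w_R$, $\partial_tw_R$ and $\nabla w_R$ lie in $L^2$, we may test with $1_{\{t<t_0\}}w_R$ and find
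\[
\tfrac12\|w_R(t_0)\|_2^2+\re\iint_{t<t_0}F_R\cdot\overline{\nabla w_R}=0 .
\]
Letting $R\to\infty$ gives $\re\iint_{t<t_0}A^-\nabla w\cdot\overline{\nabla w}\le0$, which proves the claim.

It follows that $A\nabla u=A^+\nabla u+1_{\{t<t_0\}}(A^--A^+)\nabla u^-$. So for $\eta>0$ the pair $(u^-,\eta u)$ is the energy solution, with datum $(d,\eta d)$, of the system of two equations whose matrix is
\[
\begin{pmatrix}A^-&0\\ \eta\,1_{\{t<t_0\}}(A^--A^+)&A^+\end{pmatrix}.
\]
For $\eta=0$ this system decouples and $(P)$ is solvable for it. By Lemma \ref{stab} it is solvable for some $\eta>0$ which depends only on the stated quantities. The second component gives the estimate for $u$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
Let $\tilde A^j$ equal $A$ on $\R^n\times I_j$ and $A^j$ elsewhere. By Theorem \ref{th1} and Lemma \ref{stab}, $(P)$ is solvable for every $\tilde A^j$ if $\eps_0(n,\Lambda,C_0)$ is small. Now apply Lemma \ref{glue} at the $N-1$ points of the partition, from left to right. \qed

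\subsection{Proof of Corollary \ref{cor}}
For Hermitian and for constant matrices, the elliptic problems are solvable with a constant $C_0(n,\Lambda)$, see \cite{AAM}. Let $\eps_1=\eps_0/2$. By compactness of $[-\infty,\infty]$ there is a finite partition of $\R$ into intervals, in the interior of each of which $A^0(\cdot,t)$ stays within $\eps_1$ of one of its values. So Theorem \ref{th2} applies.

The hypotheses are invariant under $\lambda\mapsto-\lambda$ and under passing to $\cH^\ast$. Hence the maps $\mathcal N_\pm:f\mapsto g$ for the two half-spaces extend to isomorphisms from $\mathbb H=\D^{-1}L^2$ onto $L^2$. On energy data the boundary single layer potential is $\mathcal S_0=(\mathcal N_++\mathcal N_-)^{-1}$, and it is bounded from $L^2$ to $\mathbb H$ by \cite{AEN}. Therefore $\mathcal S_0$ is an isomorphism, and so are its conormal derivatives $\mathcal N_\pm\mathcal S_0=\frac12I\pm\tilde{\mathcal K}$. Up to sign, the traces of the double layer potential are the adjoints of the last two operators for $\cH^\ast$, so they are invertible too. Inverting these operators gives the layer potential representations. \qed

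\section{Proof of Theorem \ref{th3}: preliminary constructions}\label{s5}

In this section and the next, all functions are real and $\partial_1=\partial_{x_1}$. Let $Q_0=(0,1)^n\times(2,3)$. Fix $g=\partial_1g_0$, where $0\le g_0\in C_0^\infty(\R^n\times(0,1))$ and $g_0\not\equiv0$. Let $u_A$ be the energy solution with conormal derivative $g$, and let $f_A$ be its trace.

Suppose that $A=I$ on an open set $\Omega\subset Q_0$. Then the even reflection of $u_A$ solves the heat equation in $\Omega\times\R$. By interior estimates, all derivatives of $\nabla u_A$ lie in $L^2(Q\times\R_+)$ for compact $Q\subset\Omega$. Moreover,
\begin{equation}\label{conv}
\text{if $A_j=I$ on $\Omega$ and $u_{A_j}\rightharpoonup u_A$ in $\E$, then $f_{A_j}\to f_A$ in $C^1_{\rm loc}(\Omega)$.}
\end{equation}
Let $J$ be the skew matrix with $Je_1=e$, $Je=-e_1$, and $Je_i=0$ for $2\le i\le n$. Averages over a period are denoted by $\langle\cdot\rangle$.

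\subsection{Removing a skew part}

\begin{lemma}\label{symm}
For each $K_0\geq1$ there is $\Lambda_0\ge2$ with the following property. Let $A$ be real and smooth and satisfy \eqref{ell}. Suppose that $A=I+kJ$ on a bounded open set $V$, where $k\in C_0^\infty(V)$ and $|k|\le K_0$. Then there are smooth matrices $A_j$ which equal $A$ outside $V$, are symmetric with eigenvalues in $[\Lambda_0^{-1},\Lambda_0]$ on $V$, and satisfy $u_{A_j}\rightharpoonup u_A$ in $\E$.
\end{lemma}
\begin{proof}
\emph{The cell.} As in \cite{N3}, we prescribe the correctors and solve for the matrix. Let $\rho(y)=1+r\cos y$, with $r<1$ so close to $1$ that $M:=\langle1/\rho\rangle-1\ge4K_0^2$. Put $\sigma=(1/\rho-1)/M$, so that $\langle\sigma\rangle=1$, $\langle\sigma\rho\rangle=0$ and $\langle\sigma^2\rho\rangle=1/M$. Define
\begin{gather*}
\chi_1=r\sin y,\qquad \chi_2=2k(\sigma-1),\qquad q_1=1-\tfrac12\chi_1,\qquad q_2=-k-\tfrac12\chi_2=-k\sigma,\\
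a=q_1/\rho,\qquad b=q_2-a\chi_2',\qquad c=b^2/a+1-\langle q_2^2/a\rangle,
\end{gather*}
where a prime denotes $\partial_y$. Let $\hat A(k,y)$ act as $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ on the span of $e_1,e$, and as the identity on its orthogonal complement. Since $\langle q_2^2/a\rangle\le2k^2/M\le1/2$, we have $ac-b^2\geq a/2$. So the eigenvalues of $\hat A$ lie in an interval $[\Lambda_0^{-1},\Lambda_0]$ which depends only on $K_0$. Next,
\[
\hat A(e_1+\chi_1'e_1)=q_1e_1+b\rho\,e,\qquad \hat A(e+\chi_2'e_1)=q_2e_1+(b\chi_2'+c)e .
\]
From $b\rho=q_2\rho-q_1\chi_2'$ we get $\langle b\rho\rangle=\langle q_1'\chi_2\rangle=-k\langle(\rho-1)(\sigma-1)\rangle=k$. From $b\chi_2'+b^2/a=q_2^2/a-q_2\chi_2'$ and $\langle q_2\chi_2'\rangle=0$ we get $\langle b\chi_2'+c\rangle=1$. Thus, with $\chi=\chi_1e_1+\chi_2e$,
\begin{equation}\label{cell}
\hat A\big(\xi+(\chi'\cdot\xi)e_1\big)=(I+kJ)\xi-\tfrac12(\chi\cdot\xi)e_1+(Y\cdot\xi)e ,
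\end{equation}
where $\chi$ and $Y$ are smooth in $(k,y)$ and have mean zero in $y$.

\emph{Convergence.} Let $\vartheta\in C_0^\infty(V)$, $0\le\vartheta\le1$, with $\vartheta=1$ on $\supp k$. Put $y=x_1/\delta-t/(2\delta^2)$ and $A_\delta=A+\vartheta(\hat A(k,y)-A)$. On $V$ this matrix is a convex combination of $\hat A$ and $I$.

Given $\phi\in C_0^\infty(\overline{\R^{n+2}_+})$, let $Z=\vartheta\,\chi\cdot\nabla\phi$, a function of $(x,t,\lambda,y)$, and let $\phi_\delta=\phi+\delta Z$. By \eqref{cell},
\begin{multline*}
B_{A_\delta}(\phi_\delta,\Phi)-B_A(\phi,\Phi)\\
=\iint\Big(-\frac{Z_y\Phi}{2\delta}-\frac{Z\partial_1\Phi}2+\vartheta(Y\cdot\nabla\phi)\partial_\lambda\Phi+F\cdot\nabla\Phi\Big)+O(\delta)\|\Phi\|_\E ,
\end{multline*}
where $|F|\lesssim|\nabla\phi|1_{\{0<\vartheta<1\}}$.

After an integration by parts, the first two terms add up to $\frac12\iint Z_{x_1}\Phi$, where $Z_{x_1}$ is the derivative at fixed $y$. This function has mean zero in $y$. So one more integration by parts in $x_1$, together with \eqref{sob}, gives the bound $O(\delta)\|\Phi\|_\E$.

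For the third term write $\vartheta Y\cdot\nabla\phi=W_y$ with $W$ periodic. Let $\eta(\lambda)$ vanish near $0$ and equal $1$ for $\lambda>\delta$, with $|\eta'|\lesssim1/\delta$. Then $W_y=\partial_1(\delta\eta W)$ up to an error of norm $O(\delta^{1/2})$ in $L^2$, and
\[
\iint\partial_1(\delta\eta W)\,\partial_\lambda\Phi=\iint\partial_\lambda(\delta\eta W)\,\partial_1\Phi=O(\delta^{1/2})\|\Phi\|_\E .
\]

Choose $\vartheta_j$ with $|\{0<\vartheta_j<1\}|\to0$, and then let $\delta_j\to0$ sufficiently fast. Write $A_j$ and $\phi_j$ for the resulting objects. For every $\phi$ we have $B_{A_j}(\phi_j,\cdot)\to B_A(\phi,\cdot)$ in $\E^\ast$. Also $\phi_j\rightharpoonup\phi$ in $\E$, because $\delta Z\to0$ in $L^2$ while $\nabla(\delta Z)$ and $\|D^t_{1/2}(\delta Z)\|_2^2\le\|\delta Z\|_2\|\partial_t(\delta Z)\|_2$ stay bounded. By \eqref{coer}, $\|u_{A_j}-\phi_j\|_\E\lesssim\|u_A-\phi\|_\E+o(1)$. So every weak limit point $u'$ of $(u_{A_j})$ satisfies $\|u'-\phi\|_\E\lesssim\|u_A-\phi\|_\E$ for all $\phi$. Hence $u'=u_A$.
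\end{proof}

\subsection{Amplifying the tangential derivative}
Fix smooth $4$-periodic functions $\beta_0$, $G$, $\omega$ of a variable $s$ such that, modulo $4$,
\[
\supp\beta_0\subset(0,1),\qquad \supp G\subset(1,4),\qquad G(s)=e^{-s}\text{ on }[2,3],\qquad \supp\omega\subset(2,3).
\]
Fix also a smooth $2\pi$-periodic function $\varpi(y)$ supported in $(0,\pi)$ modulo $2\pi$. We take $\beta_0$, $\omega$, $\varpi$ nonzero, with values in $[0,1]$. Put
\[
\beta=\beta_0',\qquad\gamma=G'+G .
\]
Then $\beta$ and $G$ have disjoint supports, and $\beta=\gamma=0$ on $[2,3]$.

Write $\beta(s)=\sum_{j\ne0}\hat\beta_je^{i\tau_js}$ with $\tau_j=\pi j/2$, and let
\[
\psi(s,\mu)=\sum_{j\ne0}\hat\beta_j(i\tau_j)^{-1/2}\exp\big(i\tau_js-(i\tau_j)^{1/2}\mu\big),\qquad\mu\ge0 .
\]
This function is real and smooth, and decays exponentially in $\mu$ together with its derivatives. It satisfies
\begin{equation}\label{psi}
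\psi_s=\psi_{\mu\mu},\qquad\psi_\mu(s,0)=-\beta(s).
\end{equation}
Its boundary value is the one-sided half derivative of $\beta_0$. So for $1<s<4$,
\[
\psi(s,0)=-\frac1{2\sqrt\pi}\int_{-\infty}^s\frac{\beta_0(s')}{(s-s')^{3/2}}\,ds',
\]
and therefore $\psi_s(s,0)>0$ there. Consequently
\[
c_0:=\langle\omega G\psi_s(\cdot,0)\rangle\,\langle\varpi\sin\rangle>0 .
\]

Call a matrix \emph{admissible} if it is smooth and symmetric, has eigenvalues in $[\Lambda_0^{-1},\Lambda_0]$, and equals $I$ outside $Q_0$. The absolute constant $\Lambda_0$ is fixed in the next proof. For $O\subset\R^{n+1}$ let $O(t)=\{x:(x,t)\in O\}$.

\begin{lemma}\label{box}
Let $A$ be admissible and equal to $I$ near a closed box $Q\subset Q_0$. Suppose that $0<m\le|\partial_1f_A|\le2m$ on $Q$. Then there are admissible matrices $A_j$, equal to $A$ outside $Q$, and open sets $O_j\subset Q$, such that $u_{A_j}\rightharpoonup u_A$ in $\E$, $A_j=I$ on $O_j$, $|O_j(t)|\le\frac23|Q(t)|$ for all $t$, and
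\[
\int_{O_j}|\partial_1f_{A_j}|>4m|Q| .
\]
\end{lemma}
\begin{proof}
Write $u=u_A$ and $\zeta=\partial_1f_A$. Let $\theta$ be smooth and supported in the interior of $Q$, with $0\le\theta\le1$ and $\int\theta^3\ge|Q|/2$. Use the fast variables $y=x_1/\eps$, $s=t/\eps^2$, $\mu=\lambda/\eps$. For constants $K\ge1$ and $0<\kappa\le1/(2\|\gamma\|_\infty)$, to be chosen, put
\[
A^\eps=A+\theta K\beta(s)J+\theta\kappa\gamma(s)\cos y\ e\otimes e .
\]
On $Q$ the symmetric part of $A^\eps$ lies between $\frac12I$ and $\frac32I$. We claim that $u_{A^\eps}$ is close to $u+w_1+w_2$, where
\[
w_1=\eps K\theta\zeta\,\psi(s,\mu),\qquad w_2=\eps K\kappa\,\theta^2\zeta\,G(s)\cos y\ \psi_s(s,\mu).
\]
Below, $\equiv$ denotes equality up to $O(\eps)\|\Phi\|_\E$. Constants in $O(\cdot)$ may depend on everything except $\eps$ and $\Phi$. By \eqref{sob},
\begin{equation}\label{layer}
\iint R\,\Phi\equiv0\quad\text{whenever }|R|=O(e^{-c\mu})1_Q .
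\end{equation}

\emph{Step 1: the residual of $u$.} Integrating by parts in $\lambda$ and $x_1$ gives
\[
\iint\theta\beta J\nabla u\cdot\nabla\Phi=-\int\theta\beta\zeta\Phi+\iint\beta R_0\Phi,\qquad R_0=\partial_1\theta\,\partial_\lambda u .
\]
We have $\beta R_0=\partial_t(\eps^2\beta_0R_0)-\eps^2\beta_0\partial_tR_0$, and $\|D^t_{1/2}(\eps^2\beta_0R_0)\|_2=O(\eps)$ by interpolation. So the last integral is $\equiv0$. Since $\partial_\lambda u=0$ on $Q$,
\[
\iint\theta\gamma\cos y\,\partial_\lambda u\,\partial_\lambda\Phi=-\iint\theta\gamma\cos y\,\partial_\lambda^2u\,\Phi=\eps\iint\gamma\sin y\,\partial_1(\theta\,\partial_\lambda^2u\,\Phi)\equiv0 .
\]
Therefore
\begin{equation}\label{r0}
B_{A^\eps}(u,\Phi)-\langle g,\Phi\rangle\equiv-K\int\theta\beta\zeta\Phi .
\end{equation}

\emph{Step 2: the residual of $w_1$.} For $w=w_1$ or $w_2$ we have
\[
B_A(w,\Phi)=\iint(\partial_tw-\Delta w)\Phi-\int\partial_\lambda w\,\Phi .
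\]
So \eqref{psi} and \eqref{layer} give $B_A(w_1,\Phi)\equiv K\int\theta\beta\zeta\Phi$. The skew term is
\[
K\iint\theta\beta(\partial_1w_1\,\partial_\lambda\Phi-\partial_\lambda w_1\,\partial_1\Phi)\equiv K^2\iint\beta\psi_\mu\,\partial_1(\theta^2\zeta)\,\Phi\equiv0 .
\]
In the term with $e\otimes e$ we integrate by parts in $\lambda$. There is no boundary contribution, because $\gamma\beta=0$. Using $\psi_{\mu\mu}=\psi_s$, we obtain
\begin{equation}\label{r1}
B_{A^\eps}(w_1,\Phi)\equiv K\int\theta\beta\zeta\Phi-\frac{K\kappa}\eps\iint\theta^2\zeta\,\gamma\cos y\ \psi_s\,\Phi .
\end{equation}

\emph{Step 3: the residual of $w_2$.} As $G\beta=G\beta'=0$, the skew term vanishes and $\partial_\lambda w_2=0$ on the boundary. Moreover,
\[
(\partial_s-\partial_y^2-\partial_\mu^2)(G\cos y\,\psi_s)=(G'+G)\cos y\,\psi_s=\gamma\cos y\,\psi_s .
\]
The terms in which a derivative falls on $\theta^2\zeta$ are covered by \eqref{layer}. Thus
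\begin{equation}\label{r2}
B_{A^\eps}(w_2,\Phi)\equiv\frac{K\kappa}\eps\iint\theta^2\zeta\,\gamma\cos y\ \psi_s\,\Phi+\iint F\,\partial_\lambda\Phi,
\end{equation}
where $F=K\kappa^2\theta^3\zeta\,\gamma G\cos^2y\ \psi_{s\mu}$. Note that $\|F\|_2\le CK\kappa^2m|Q|^{1/2}\eps^{1/2}$. From here on, $C$ and $C_1$ are absolute constants.

\emph{Step 4: the error.} Let $v=u_{A^\eps}-u-w_1-w_2$. Adding \eqref{r0}, \eqref{r1} and \eqref{r2} gives
\[
B_{A^\eps}(v,\Phi)\equiv-\iint F\,\partial_\lambda\Phi .
\]
By \eqref{coer}, $\|v\|_\E=O(\eps^{1/2})$. The same bound holds for $w_1$ and $w_2$, so $u_{A^\eps}\to u$ in $\E$. Now take $\Phi=v$ and put $X=\|\nabla v\|_{L^2(Q\times\R_+)}$. As $F$ is supported in $Q\times\R_+$, we get $\frac12X^2\le\|F\|_2X+O(\eps^{3/2})$. Hence
\begin{equation}\label{X}
X\le CK\kappa^2m|Q|^{1/2}\eps^{1/2}+O(\eps^{3/4}).
\end{equation}
It is essential that the constant $C$ here does not depend on the ellipticity of $A$ outside $Q$.

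\emph{Step 5: the gain.} Let $T=\theta\,\omega(s)\varpi(y)e^{-\mu}$. Then $0\le T\le1$ and $\|\nabla T\|_2\le C|Q|^{1/2}\eps^{-1/2}+O(\eps^{1/2})$. By \eqref{X},
\[
\Big|\int v\,\partial_1T\Big|=\Big|\iint(\partial_\lambda v\,\partial_1T-\partial_1v\,\partial_\lambda T)\Big|\le C_1K\kappa^2m|Q|+o(1).
\]
On the boundary,
\[
\partial_1(u+w_1+w_2)=\zeta-K\kappa\,\theta^2\zeta\,G\sin y\ \psi_s(s,0)+O(\eps).
\]
The integral of the middle term against $T$ tends to $-c_0K\kappa\int\theta^3\zeta$. Since $\zeta$ has a fixed sign on $Q$, we have $|\int\theta^3\zeta|\ge m|Q|/2$. Also $|\int\zeta T|\le2m|Q|$. Therefore
\[
\liminf_{\eps\to0}\Big|\int f_{A^\eps}\,\partial_1T\Big|\ge\Big(K\kappa\big(\tfrac12c_0-C_1\kappa\big)-2\Big)m|Q| .
\]
Fix $\kappa\le c_0/(4C_1)$, and then $K\geq 28/(c_0\kappa)$. The right-hand side is then at least $5m|Q|$. Let $\Lambda_0$ be given by Lemma \ref{symm} for $K_0=1+K\|\beta\|_\infty$. All these constants are absolute.

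\emph{Step 6: symmetry.} Let $O^\eps$ be the part of the interior of $Q$ where $s\in(2,3)$ modulo $4$ and $y\in(0,\pi)$ modulo $2\pi$. It contains the support of $T|_{\lambda=0}$, and $A^\eps=I$ on it. For small $\eps$ we have $|O^\eps(t)|\le\frac23|Q(t)|$ for all $t$.

Let $V$ be the part of the interior of $Q$ where $s\in(0,1)$ modulo $4$. On $V$ we have $A^\eps=I+\theta K\beta J$, and outside $V$ the matrix $A^\eps$ is symmetric. For fixed small $\eps$, Lemma \ref{symm} gives admissible matrices which equal $A^\eps$ outside $V$ and whose solutions converge weakly to $u_{A^\eps}$. Far enough along this sequence, the traces satisfy $|\int f\,\partial_1T|>4m|Q|$, and hence $\int_{O^\eps}|\partial_1f|>4m|Q|$. The weak topology is metrizable on bounded subsets of $\E$, so a diagonal choice as $\eps\to0$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s6}

\subsection{The iteration}
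Let $A_0=I$ and $\Omega_0=Q_0$. For $t>1$, $f_I$ is the $x_1$-derivative of a positive real analytic function of $x$ which tends to zero at infinity. So $\int_{\Omega_0}|\partial_1f_I|>M_0$ for some $M_0>0$.

We construct admissible matrices $A_k$, open sets $\Omega_k$, and functions $\phi_k\in C_0^\infty(\Omega_k)$ with $|\phi_k|\le1$, such that $A_k=I$ on $\Omega_k$ and
\begin{gather}
\overline{\Omega_{k+1}}\subset\Omega_k,\qquad A_{k+1}=A_k\text{ outside }\Omega_k,\qquad|\Omega_k(t)|\le(2/3)^k\text{ for all }t,\label{it1}\\
\int f_{A_k}\,\partial_1\phi_l>2^lM_0\qquad(0\le l\le k).\label{it2}
\end{gather}
The function $\phi_0$ exists by the choice of $M_0$. Suppose that stage $k$ has been reached. The function $\partial_1f_{A_k}$ is continuous on $\Omega_k$, and $\int_{\Omega_k}|\partial_1f_{A_k}|>2^kM_0$. So there are finitely many disjoint closed boxes $Q_i\subset\Omega_k$ and numbers $m_i>0$ with
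\[
m_i<|\partial_1f_{A_k}|<2m_i\text{ on }Q_i,\qquad\sum_i2m_i|Q_i|>2^kM_0 .
\]
Apply Lemma \ref{box} to these boxes one after another. At each application choose $j$ so large that the following strict inequalities persist:
\begin{itemize}
\item the inequalities \eqref{it2};
\item the bounds $m_i<|\partial_1f|<2m_i$ on the boxes not yet treated;
\item the bounds $\int_{O_i}|\partial_1f|>4m_i|Q_i|$ for the sets $O_i\subset Q_i$ already obtained.
\end{itemize}
This is possible by convergence of the traces in $L^2_{\rm loc}$, by \eqref{conv}, and by Fatou's lemma. Let $A_{k+1}$ be the final matrix and $\Omega_{k+1}=\bigcup_iO_i$. Then $\int_{\Omega_{k+1}}|\partial_1f_{A_{k+1}}|>2^{k+1}M_0$, which provides $\phi_{k+1}$.

\subsection{Proof of $(i)$ and $(ii)$}
The set $S=\bigcap_k\Omega_k$ is compact and has measure zero. Near any point outside $S$ the sequence $A_k$ is eventually constant, and on $S$ every $A_k$ equals $I$. So the limit $A$ exists everywhere, is symmetric, satisfies \eqref{ell} with $\Lambda=\Lambda_0$, and is smooth outside $S$. By \eqref{it1},
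\[
\sup_t\|A(\cdot,t)-A_k(\cdot,t)\|_{L^q(\R^n)}\lesssim(2/3)^{k/q}.
\]
This proves $(i)$. By \eqref{coer} and dominated convergence, $\|u_{A_k}-u_A\|_\E\lesssim\|(A_k-A)\nabla u_A\|_2\to0$. Hence $\int f_A\,\partial_1\phi_l\ge2^lM_0$ for every $l$, which proves $(ii)$.

\subsection{Proof of $(iii)$}
Suppose that $v$ exists. Put $v_\delta=v(\cdot,\cdot,\cdot+\delta)$ and $g_\delta=-e\cdot A\nabla v(\cdot,\cdot,\delta)$. Since $\partial_\lambda v$ is also a solution, Caccioppoli's inequality bounds the $L^2$ average of $\nabla v(\cdot,\cdot,\delta)$ over a parabolic cube of size $\delta$ by a Whitney average of $\nabla v$. Consequently,
\begin{equation}\label{slice}
\int_Q|\nabla v(\cdot,\cdot,\delta)|\lesssim\|\N(\nabla v)\|_p\quad\text{for all unit cubes $Q$ and all }0<\delta\le1 .
\end{equation}
It is enough to show that $v-u_A$ is constant. Indeed, \eqref{slice} then gives a bound for $\int f_A\,\partial_1\phi_l$ which is uniform in $l$, a contradiction.

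For $t<0$ we have $A=I$ and $g=0$. By \eqref{slice} and $g_\delta\to g$, the even reflection of $v$ is a distributional solution of the heat equation in $\{t<0\}$. The average of $|\nabla v|$ over a cylinder of radius $R$ centred on the boundary is $O(R^{-(n+2)/p})$. Interior estimates therefore give $\nabla v=0$ for $t<0$. After subtracting a constant, $v=0$ for $t<0$.

For fixed $\delta$, the gradient of $v_\delta$ is uniformly locally square integrable up to the boundary. By Poincar\'e's inequality and the equation, the local $L^2$ norms of $v_\delta$ grow at most polynomially.

Let $\phi\in C_0^\infty(\R^{n+2}_+)$, and let $z\in\E$ solve $\cH^\ast z=\phi$ with zero conormal derivative. By even reflection and the estimates of Nash and Aronson \cite{Ar}, $z$ is continuous up to the boundary and vanishes for large $t$. On bounded time intervals, $z$ and the local $L^2$ norms of $\nabla z$ have Gaussian decay in $(x,\lambda)$. Green's formula thus applies and gives
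\[
\iint v_\delta\,\phi=\int g_\delta\,z .
\]
By \eqref{slice} and the continuity and decay of $z$, we may let $\delta\to0$. We obtain $\iint v\phi=\int gz=\iint u_A\phi$. So $v=u_A$, and Theorem \ref{th3} is proved. \qed

\section{Proof of Theorem \ref{th4}}\label{s7}

Let $n=1$. We use two known results, both valid for all $p>1$ close enough to $1$, and we fix such a $p$. By \cite{KR,Ba}, energy solutions of $\cL u=0$ satisfy
\begin{equation}\label{KR}
\|\partial_xf\|_p\lesssim\|g\|_p .
\end{equation}
By \cite{DPU}, energy solutions of $\cH u=0$ satisfy $\|\N(\nabla u)\|_p\lesssim\|\partial_xf\|_p+\|D^t_{1/2}f\|_p$. It remains to bound this last expression by $\|g\|_p$.

Recall that a family of operators on $L^p(\R)$ is \emph{$R$-bounded} if
\[
\Big\|\Big(\sum_j|T_jg_j|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_p
\]
for all finite choices of operators $T_j$ from the family. For $n=1$, the operator $DB$ has a bounded holomorphic functional calculus on $L^p$ \cite[Section 3]{AS}. On $L^p$ such a calculus is $R$-bounded \cite[Theorem 5.3]{KW}. So the family $\{E(\lambda)\}_{\lambda\neq0}$ is $R$-bounded.

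For $g\in L^2\cap L^p(\R)$, let $u_z\in W^{1,2}(\R^2_+)$ solve $(z+\cL)u_z=0$ with conormal derivative $g$, and let $f_z$ be its trace. By reflection, the Neumann heat kernel of $\cL$ has Gaussian bounds for complex times in a sector around $\R_+$, see \cite{AT}. Take the Laplace transform along rays in this sector. We find $\alpha>\pi/2$ such that, for $|\arg z|<\alpha$,
\begin{equation}\label{pt}
|u_z(x,\lambda)|\lesssim Mg(x)\int_0^\infty e^{-c|z|r-c\lambda^2/r}\frac{dr}{\sqrt r}\lesssim|z|^{-1/2}e^{-c'|z|^{1/2}\lambda}Mg(x),
\end{equation}
where $M$ is the Hardy--Littlewood maximal operator. By the Fefferman--Stein inequality, the maps $g\mapsto z^{1/2}f_z$ are $R$-bounded.

Apply Lemma \ref{inh} with $h=-zu_z$ and substitute $\sigma=r|z|^{-1/2}$. By \eqref{pt},
\[
(-g_1,\partial_xf_1)=\int_\R E(-r|z|^{-1/2})(h_{r,z},0)\,dr,\qquad|h_{r,z}|\lesssim e^{-c'|r|}Mg .
\]
Minkowski's inequality, the $R$-boundedness of $\{E(\lambda)\}$ and the Fefferman--Stein inequality show that the maps $g\mapsto(g_1,\partial_xf_1)$ are $R$-bounded. The estimate \eqref{KR} extends to $\ell^2$-valued functions by Khintchine's inequality. Applying it to the solutions with data $f_z-f_1$ and $g-g_1$, we conclude that
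\[
T(z)g=(z^{1/2}f_z,\partial_xf_z),\qquad|\arg z|<\alpha,
\]
is an $R$-bounded family. It is holomorphic in $z$. By Cauchy's formula, $\{\tau\frac d{d\tau}T(i\tau):\tau\ne0\}$ is $R$-bounded as well.

By the theorem of Weis \cite{W}, these two $R$-bounds imply that $T(i\tau)$ is a Fourier multiplier on $L^p(\R;L^p(\R))$. The symbols $(i\tau)^{1/2}$ and $|\tau|^{1/2}$ differ by an invertible $L^p$ multiplier. Hence $\|\partial_xf\|_p+\|D^t_{1/2}f\|_p\lesssim\|g\|_p$ for energy solutions of $\cH u=0$ with $g\in C_0^\infty$. The general case follows by density. \qed

\end{document}
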